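\documentclass[pre]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Non-existence of phase-shift breathers in Klein-Gordon chains at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase shifts between adjacent excited sites of a nearest-neighbor Klein-Gordon chain are known to be excluded in the anticontinuum limit. We exclude phase shifts at finite coupling and amplitude, and for all spatial configurations. Every breather that satisfies three explicit inequalities between its frequency, the coupling and the curvature of the potential is time-reversible, so all its phase differences are exactly $0$ or $\pi$. This covers all sine-Gordon breathers in an explicit parameter region. For the hard quartic chain it covers every breather that can be reached by continuation from the usual multibreathers, at all frequencies and couplings for which the frequency lies above the phonon band. We also show that the main inequality is sharp.
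\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices \cite{FG}. In Klein-Gordon (KG) chains they are usually constructed by continuation from the anticontinuum limit of zero coupling \cite{MA}. When several sites are excited, their phases are selected by the critical points of an effective Hamiltonian \cite{AMS,KK}. Koukouloyannis \cite{K} showed that, for adjacent sites oscillating with a common frequency in a nearest-neighbor chain, the leading-order persistence conditions allow only the phase differences $0$ and $\pi$. Other phase differences occur with longer-range interactions \cite{KKCR} and in spatially extended solutions \cite{CAR}. Degenerate candidates in a zigzag chain were ruled out at small coupling and small amplitude in \cite{PKSKP}.

These results are perturbative. In other settings the absence of phase shifts is built into the function space. Pelinovsky and Sakovich \cite{PS} treat multibreathers with holes in a space of even functions of time, and remark that other configurations cannot be excluded a priori. The center manifold reduction of \cite{JSC} and the construction at finite coupling of \cite{PCKA} also use even functions. For the nearest-neighbor discrete nonlinear Schr\"odinger equation there is no such gap, since conservation of the current makes every localized stationary state real up to a constant phase (see \cite{PSPKK} for the method). The KG energy flux is a sum over all harmonics, and its vanishing does not determine their separate phases.

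Here we prove a non-perturbative non-existence theorem. It gives an explicit condition under which \emph{every} breather is time-reversible, whatever the number and position of its excited sites, and whether or not it comes from the anticontinuum limit. For the hard quartic chain we deduce that phase shifts never appear along the branches that start at the usual multibreathers, anywhere above the phonon band. To our knowledge these are the first such results at finite coupling and finite amplitude.

Two tools are borrowed. We compare a solution with its reflections, as in the method of moving planes \cite{GNN}. In place of a maximum principle we use weighted estimates and invariant cones of the kind developed for inertial manifolds \cite{Mik,Rom,Zel} and for elliptic problems in strips \cite{Mie}.

Section \ref{setting} fixes the terminology and states the gap condition. Section \ref{proof} contains the main theorem, and section \ref{applications} applies it to specific potentials. Sharpness and the linearized problem are discussed in section \ref{discussion}.

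\section{Phase shifts and time reversibility in 1D Klein-Gordon lattices}\label{setting}

Let $V\in C^2$ with $V'(0)=0$ and $V''(0)=1$, and put $\Delta x_n=x_{n+1}-2x_n+x_{n-1}$. In the variable $\theta=\w t$, motions of frequency $\w>0$ of the KG chain are the $2\pi$-periodic solutions of
\begin{equation}
\w^2x_n''+V'(x_n)=\e\Delta x_n,\qquad n\in\Z. \label{kg}
\end{equation}
A \emph{periodic solution} will always satisfy $\|x\|_\infty=\sup_{n,\theta}|x_n(\theta)|<\infty$. A \emph{breather} is a nonzero periodic solution with $\max_\theta|x_n|\to0$ as $|n|\to\infty$. The frequency is \emph{outside the phonon band} if $|\w^2-1-2\e|>2|\e|$. We write $\la\cdot\ra$ for the mean over $\theta$, $\|y\|^2=2\la y^2\ra$, and
$$x_n(\theta)=\re\sum_{k\ge0}c_{n,k}e^{ik\theta},\qquad c_{n,0}\in\mathbb R .$$

A solution is \emph{reversible} if there is a $\tau$ such that $x_n(\tau+\theta)=x_n(\tau-\theta)$ for all $n$ and $\theta$. After a shift of time all the $c_{n,k}$ are then real, so every harmonic has phase $0$ or $\pi$ at every site. These are the standard configurations. We call any breather that is not reversible a \emph{phase-shift breather}.

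\medskip\noindent{\bf Remark:} The result of \cite{K} is that $\sum_k kA_k^2\sin k\phi>0$ for $0<\phi<\pi$, where $U=\sum_kA_k\cos k\theta$ is an uncoupled oscillation decreasing on $(0,\pi)$. The argument there identifies an angle in the phase plane with $\phi$, which is exact only for circular orbits. The conclusion is nevertheless correct, because the sum equals
$$\frac1\pi\int_0^\pi(-U'(\theta))\,[U(\theta-\phi)-U(\theta+\phi)]\,\ud\theta$$
and the integrand is positive. We will not need this fact.

\medskip
Given a periodic solution, let $m\le V''\le M$ on an interval containing $0$ and all the values of $x$. For $K=2$ or $3$ put
$$\delta=\tfrac12(M-m),\qquad R=K^2\w^2-M-2\e .$$
Our \emph{gap condition} is
\begin{equation}
2M+4\e<(K^2+1)\w^2,\qquad M-m<(K^2-1)\w^2,\qquad 4\e^2<R(R-\delta). \tag{G$_K$}
\end{equation}
The case $K=2$ is the general one. We use $K=3$ for solutions without a second harmonic, that is, with $c_{n,2}=0$ for all $n$. The condition expresses that the higher harmonics decay along the chain faster than the fundamental does.

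\section{Proof of non-existence of phase-shift breathers at finite coupling}\label{proof}

Throughout this section $\e\ne0$ and (G$_K$) holds. Put $\bar q=(M+m)/2$ and $d_k=k^2\w^2-\bar q-2\e$. Then $d_K=R+\delta$, and the first two inequalities of (G$_K$) say that $|d_1|+\delta<R$. We can therefore fix $R_0<R$ with
\begin{equation}
|d_1|+\delta<R_0,\qquad 4\e^2<R_0(R_0-\delta). \label{R0}
\end{equation}
Since $R_0>2|\e|$, there is a $\lambda>1$ with $|\e|(\lambda+\lambda^{-1})=R_0$.

Let $X$ be the space of functions $y=\sum_ky_k\sin k\theta\in L^2$ in which only $k=1$ and $k\ge K$ occur. The two lemmas below concern solutions of
\begin{equation}
\w^2y_n''+q_n(\theta)y_n=\e\Delta y_n,\qquad m\le q_n\le M,\quad y_n\in X,\quad \sup_n\|y_n\|<\infty . \label{lin}
\end{equation}
We write $y_n=p_n\sin\theta+y_n^\perp$, where $p_n=y_{n,1}$.

\begin{lemma}\label{lem1}
A solution of (\ref{lin}) vanishes identically if either (a) $\sum_{n\ge0}\lambda^{2n}\|y_n\|^2<\infty$, or (b) $p_j=p_{j+1}=0$ for some $j$.
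\end{lemma}

\begin{proof}
With $g_n=(q_n-\bar q)y_n$ we have $\|g_n\|\le\delta\|y_n\|$ and
\begin{equation}
\e(y_{n+1,k}+y_{n-1,k})+d_ky_{n,k}=g_{n,k}. \label{modes}
\end{equation}
Take $w_n=\lambda^n$ in case (a), and $w_n=\lambda^{-{\rm dist}(n,\{j,j+1\})}$ in case (b). In both cases $\sum_nw_n^2\|y_n\|^2<\infty$. It suffices to find $\delta_1>\delta$ such that, for $k=1$ and all $k\ge K$,
\begin{equation}
\sum_nw_n^2g_{n,k}^2\ge\delta_1^2\sum_nw_n^2y_{n,k}^2 . \label{coercive}
\end{equation}
Indeed, summation over $k$ then gives $(\delta_1^2-\delta^2)\sum_nw_n^2\|y_n\|^2\le0$. Put $z_n=w_ny_{n,k}$.

For $k\ge K$, multiply (\ref{modes}) by $w_nz_n$ and sum over $n$:
$$\sum_nw_ng_{n,k}z_n=d_k\sum_nz_n^2+\e\sum_n\Big(\frac{w_n}{w_{n+1}}+\frac{w_{n+1}}{w_n}\Big)z_nz_{n+1}\ge(d_k-R_0)\sum_nz_n^2 .$$
Since $d_k-R_0\ge\delta+R-R_0$, the Cauchy-Schwarz inequality gives (\ref{coercive}).

For $k=1$ in case (a), we have $\e(\lambda^{-1}z_{n+1}+\lambda z_{n-1})+d_1z_n=w_ng_{n,1}$. By Plancherel's theorem we need to show that the symbol $S(s)=d_1+\e(\lambda^{-1}e^{is}+\lambda e^{-is})$ satisfies $\min|S|>\delta$. With $b^2=R_0^2-4\e^2$ and $C=|\cos s|$,
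$$|S|^2\ge(|d_1|-R_0C)^2+b^2(1-C^2)=4\e^2C^2-2|d_1|R_0C+d_1^2+b^2 .$$
If $|d_1|R_0\ge4\e^2$, the minimum on $[0,1]$ is at $C=1$ and equals $(R_0-|d_1|)^2$. Otherwise it equals $b^2(1-d_1^2/4\e^2)$, which exceeds $(b^2/R_0)^2$. Both values exceed $\delta^2$ by (\ref{R0}).

For $k=1$ in case (b), the sequences $p_n1_{n\ge j+1}$ and $p_n1_{n\le j}$ solve (\ref{modes}) on all of $\Z$, with right-hand sides $g_{n,1}1_{n\ge j+1}$ and $g_{n,1}1_{n\le j}$. On each of these half-lines $w_n$ is a pure exponential. Since $|S|$ is unchanged by $\lambda\to\lambda^{-1}$, the previous estimate applies to both sequences. Adding the two estimates gives (\ref{coercive}).
\end{proof}

\begin{lemma}\label{lem2}
Let $\w$ be outside the phonon band. Let $y^\tau$, $\tau\in\mathbb R/2\pi\Z$, be solutions of (\ref{lin}) with coefficients $q^\tau$. Assume that each $y_n^\tau$ is continuous in $\tau$, that $p_n^{\tau+\pi}=-p_n^\tau$, and that $q_n^\tau\to1$ as $n\to+\infty$, uniformly in $\theta$ and $\tau$. Then $y^\tau=0$ for some $\tau$.
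\end{lemma}

\begin{proof}
Since $m\le1\le M$, we have
$$2|\e|<|\w^2-1-2\e|\le|d_1|+\delta<R_0,\qquad k^2\w^2-1-2\e\ge R>R_0\quad(k\ge K).$$
Hence the roots $\mu_k\in(-1,1)$ of
\begin{equation}
\e(\mu_k+\mu_k^{-1})=1+2\e-k^2\w^2 \label{mu}
\end{equation}
satisfy $|\mu_k|\le|\mu_K|<\lambda^{-1}<|\mu_1|$ for $k\ge K$. Fix $\kappa>0$ with
$$|\mu_K|+2\kappa<\lambda^{-1}<|\mu_1|-2\kappa,\qquad |\mu_1|+\kappa<1 .$$

Put $h_n=(q_n-1)y_n$, omitting $\tau$. The sequence $v_n=y_{n+1,k}-\mu_ky_{n,k}$ is bounded and satisfies $v_{n-1}=\mu_k(v_n-h_{n,k}/\e)$. Iterating, we get
$$y_{n+1}-Ly_n=-\e^{-1}\sum_{i\ge1}L^ih_{n+i},\qquad L={\rm diag}(\mu_k),\quad\|L\|=|\mu_1| .$$
Let $Y_n=\sup_{i\ge n}\|y_i\|$. There is an $N$, independent of $\tau$, such that the right-hand side has norm at most $\kappa Y_{n+1}$ for $n\ge N$. It follows that $Y_{n+1}\le(|\mu_1|+\kappa)Y_n$. As $Y_n=\max(\|y_n\|,Y_{n+1})$, this forces $Y_n=\|y_n\|$. Thus
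\begin{equation}
\|y_{n+1}-Ly_n\|\le\kappa\|y_n\|,\qquad n\ge N. \label{tail}
\end{equation}

If $|p_n|>\|y_n^\perp\|$ for some $n\ge N$, then (\ref{tail}) gives
$$|p_{n+1}|\ge(|\mu_1|-2\kappa)|p_n|>(|\mu_K|+2\kappa)|p_n|\ge\|y_{n+1}^\perp\| ,$$
so the inequality propagates to the right. For each $l\ge N$ the intermediate value theorem provides a $\tau_l$ with $p_l^{\tau_l}=0$. For this $\tau_l$ we must then have $|p_n|\le\|y_n^\perp\|$ for $N\le n\le l$.

At a limit point $\tau$ of $(\tau_l)$, the last inequality holds for all $n\ge N$. By (\ref{tail}), $\|y_{n+1}^\perp\|\le(|\mu_K|+2\kappa)\|y_n^\perp\|$. Hence $\|y_n\|=O((|\mu_K|+2\kappa)^n)$, and lemma \ref{lem1}(a) applies.
\end{proof}

\begin{theorem}\label{main}
Let $\e\neq0$. Let $x$ be a periodic solution of (\ref{kg}) that satisfies {\rm(G$_2$)}, or that has no second harmonic and satisfies {\rm(G$_3$)}. Then $x$ is reversible in each of the following cases:

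(a) $\w$ is outside the phonon band and $\max_\theta|x_n|\to0$ at one end of the chain;

(b) $c_{j,1}\overline{c_{j+1,1}}$ is real for some $j$.

\noindent In particular, no phase-shift breather with frequency outside the band satisfies these hypotheses.
\end{theorem}

\begin{proof}
Put
$$y_n^\tau(\theta)=x_n(\tau+\theta)-x_n(\tau-\theta)=-2\sum_k\im(c_{n,k}e^{ik\tau})\sin k\theta .$$
Both reflected motions solve (\ref{kg}). Hence $y^\tau$ solves (\ref{lin}) with
$$q_n^\tau(\theta)=\int_0^1V''\big(s\,x_n(\tau+\theta)+(1-s)\,x_n(\tau-\theta)\big)\,\ud s .$$
In case (a) we may assume that $x$ decays at $+\infty$, and lemma \ref{lem2} gives a $\tau$ with $y^\tau=0$. In case (b) there is a $\tau$ for which $c_{j,1}e^{i\tau}$ and $c_{j+1,1}e^{i\tau}$ are both real, and lemma \ref{lem1}(b) gives $y^\tau=0$.
\end{proof}

\noindent{\bf Remark:} Part (b) needs neither localization nor non-resonance. A single standard phase difference forces all the others. It also shows that, under the gap condition, every periodic orbit of a finite chain with free or fixed ends is reversible. For free ends, extend $x$ to $\Z$ by even reflections, so that $x_0=x_1$. For fixed ends, extend $y^\tau$ by odd and $q^\tau$ by even reflections, so that $p_0=0$, and choose $\tau$ with $p_1=0$.

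\section{Non-existence in sine-Gordon, convex and hard quartic chains}\label{applications}

When $V''$ is bounded, theorem \ref{main} requires no information about the solution.

\begin{corollary}
Let $V=1-\cos x$. Every breather with
$$\frac23<\w^2<1,\qquad 0<\e<\frac{(4\w^2-1)(2\w^2-1)}{8\w^2-3}$$
is reversible. So is every breather without a second harmonic such that
$$\frac14<\w^2<1,\qquad 0<\e<\frac{(9\w^2-1)(9\w^2-2)}{36\w^2-6}.$$
\end{corollary}

\begin{proof}
Take $m=-1$ and $M=1$. The lower bounds on $\w$ and the upper bounds on $\e$ are the second and third inequalities of (G$_2$) and (G$_3$). The first inequality follows from the third, because with $u=\w^2$
\begin{align*}
(5u-2)(8u-3)-4(4u-1)(2u-1)&=8u^2-7u+2>0,\\
3(5u-1)(6u-1)-(9u-1)(9u-2)&=(3u-1)^2\ge0. \qedhere
\end{align*}
\end{proof}

As $\w\to1$ the bounds on $\e$ tend to $3/5$ and $28/15$. For comparison, the second and third harmonics enter the phonon band at $\e=3/4$ and $\e=2$.

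For even potentials, the next lemma will show that the even harmonics are absent, so that (G$_3$) can be used.

\begin{lemma}\label{even}
Let $\e\ge0$, and let $q_n\ge m>0$ be continuous and $\pi$-periodic. Suppose that, for some $\beta>4\e$,
$$\la\w^2z'^2-q_nz^2\ra\ge\beta\la z^2\ra$$
for all $n$ and all $\pi$-periodic $z$ of zero mean. Then every bounded $\pi$-periodic solution of $\w^2e_n''+q_ne_n=\e\Delta e_n$ is zero.
\end{lemma}

\begin{proof}
Consider $H_n=-\w^2\partial_\theta^2-q_n-2\e$ on $\pi$-periodic functions. Testing with a constant shows that its lowest eigenvalue is at most $-m-2\e$. By the min-max principle all the other eigenvalues are at least $\beta-2\e$. Since $H_ne_n=-\e(e_{n+1}+e_{n-1})$,
$$\big(2\e+\min(m,\beta-4\e)\big)\sup_n\|e_n\|\le2\e\sup_n\|e_n\| . \qedhere$$
\end{proof}

\begin{corollary}\label{convex}
Let $V$ be even, $\e>0$, and $\w$ outside the phonon band. Let $x$ be a breather with $0<V''\le M$ on $[-\|x\|_\infty,\|x\|_\infty]$. If $M+4\e<4\w^2$, then $x$ has only odd harmonics and is reversible.
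\end{corollary}

\begin{proof}
Let $m>0$ be the minimum of $V''$ on this interval. As $-x(\theta+\pi)$ also solves (\ref{kg}), the function $x_n(\theta)+x_n(\theta+\pi)$ solves the equation of lemma \ref{even} with $m\le q_n\le M$. It vanishes, since we can take $\beta=4\w^2-M$. Finally, $2M+4\e<8\w^2$, $\delta<2\w^2$ and $R>5\w^2+2\e$, so (G$_3$) holds.
\end{proof}

If $0<V''\le1$ everywhere, as for $V=\ln\cosh x$, the inequality of corollary \ref{convex} says only that $2\w$ lies above the phonon band.

We turn to the hard quartic potential $V=x^2/2+x^4/4$, where $V''$ is unbounded and an a priori estimate is needed. Define the \emph{distortion} of a breather by
$$s(x)=\frac{\sup_n\sum_{k\ne1}|c_{n,k}|}{\sup_n|c_{n,1}|}\in[0,\infty].$$

\begin{lemma}\label{apriori}
Let $V=x^2/2+x^4/4$, $\e\ge0$ and $\w^2>1+4\e$. A breather with $s(x)\le0.07$ has only odd harmonics and satisfies
$$s(x)<0.062,\qquad\|x\|_\infty^2<\tfrac32(\w^2-1).$$
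\end{lemma}

\begin{proof}
Put $D=\w^2-1$, $\eta=\e/D<1/4$ and $x=\sqrt D\,u$. In this proof $c_{n,k}$ denotes the Fourier coefficients of $u$. They satisfy
\begin{equation}
\Lambda_kc_{n,k}+\eta\Delta c_{n,k}=(u_n^3)_k,\qquad\Lambda_k=k^2+(k^2-1)/D. \label{quartic}
\end{equation}
Let $a=\max_n|c_{n,1}|$, $s=s(x)$ and $r=sa$. The sum of the moduli of the Fourier coefficients is a submultiplicative norm $\|\cdot\|_W$ that dominates the maximum norm. When working at site $n$ we shift time so that
$$u_n=a_n\cos\theta+\rho_n,\qquad 0\le a_n\le a,\qquad\|\rho_n\|_W\le r,$$
where $\rho_n$ has no first harmonic. Then
$$u_n^3=a_n^3\cos^3\theta+3a_n^2\rho_n\cos^2\theta+E_n,\qquad E_n=3a_n\rho_n^2\cos\theta+\rho_n^3,$$
and $\|E_n\|_W\le(3s^2+s^3)a^3\le0.0151a^3$.

\emph{Step 1: the fundamental.} Let $j$ be a site with $a_j=a$. The real part of the left-hand side of (\ref{quartic}) for $n=j$, $k=1$ is at most $a$. The term $3a\rho_j^2\cos\theta$ has a nonnegative projection on $\cos\theta$. Hence
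\begin{equation}
a^2\Big(\frac34+\frac34\,\frac{\re c_{j,3}}a-s^3\Big)\le1. \label{fund}
\end{equation}
Since $|c_{j,3}|\le0.07a$, this gives $a^2<1.44$.

\emph{Step 2: the even harmonics.} Split $u_n=o_n+e_n$ into its odd and even harmonics. Then $e$ solves the equation of lemma \ref{even} with $q_n=1+DQ_n$, where
$$0\le Q_n=3o_n^2+e_n^2\le3(a|\cos\theta|+r)^2\le4.32(\cos^2\theta+0.145).$$
Write a $\pi$-periodic $z$ of zero mean as $z_2+z_+$, where $z_2$ is its second harmonic. The function $z_2\cos2\theta$ is a constant plus a fourth harmonic of norm $\|z_2\|/2$. Therefore
$$2\la z^2\cos^2\theta\ra\le\tfrac12\|z_2\|^2+\tfrac12\|z_2\|\|z_+\|+\|z_+\|^2,$$
and so
$$2\la Q_nz^2\ra\le2.79\|z_2\|^2+2.16\|z_2\|\|z_+\|+4.95\|z_+\|^2\le3\|z_2\|^2+15\|z_+\|^2 .$$
Since $\Lambda_k\ge k^2$ for $k\geq1$, lemma \ref{even} applies with $\beta=D$. Thus $e=0$.

\emph{Step 3: the sign of the third harmonic.} For odd $k\ge3$, equation (\ref{quartic}) reads
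\begin{equation}
(\Lambda_k-2\eta-\tfrac32a_n^2)c_{n,k}=-\eta(c_{n+1,k}+c_{n-1,k})+\tfrac14a_n^31_{k=3}+\tfrac34a_n^2(c_{n,k-2}1_{k\ge5}+c_{n,k+2})+E_{n,k}. \label{high}
\end{equation}
The factor on the left lies in $(0,\Lambda_k]$. Suppose that $a^2\ge1.3$. For $n=j$ and $k=3$, the real part of the right-hand side is at least
$$(0.25-0.0525-0.0151)a^3-0.035a\ge0.2a .$$
Hence $\re c_{j,3}\ge0.2a/\Lambda_3$, and (\ref{fund}) gives $a^2(0.7496+0.15/\Lambda_3)\le1$. Whether or not $a^2\ge1.3$, we conclude that $a^2<1.335$, and that $a^2<1.31$ if $\Lambda_3\le10$.

\emph{Step 4: the distortion.} Take moduli in (\ref{high}), multiply the inequalities with $k\ge5$ by $2/5$, and add. This gives
$$(\Lambda_3-2\eta-1.8a^2)|c_{n,3}|+(0.4\Lambda_5-0.8\eta-1.95a^2)\sum_{k\ge5}|c_{n,k}|\le2\eta r+0.2651a^3 .$$
The second bracket exceeds the first, because $0.4\Lambda_5-\Lambda_3>1>0.15a^2$. Taking the supremum over $n$ and using $4\eta<1$, we obtain
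$$s\le\frac{0.2651a^2}{\Lambda_3-1-1.8a^2}.$$
If $9<\Lambda_3\le10$, then $s<0.062$ and $\|u\|_\infty^2\le a^2(1+s)^2<1.31\cdot1.062^2<1.5$. If $\Lambda_3>10$, then $s<0.054$ and $\|u\|_\infty^2<1.335\cdot1.054^2<1.5$.
\end{proof}

For each $\w>1$ the uncoupled quartic oscillator has an orbit $U_\w$ of minimal period $2\pi$ in $\theta$. It is a Jacobi cn function whose squared modulus is less than $1/2$, so
\begin{equation}
U_\w(\theta)=C\sum_{i\ge0}\frac{\nu^i}{1+\nu^{2i+1}}\cos(2i+1)\theta,\qquad C>0,\quad0<\nu<e^{-\pi}. \label{cn}
\end{equation}
An \emph{anticontinuum multibreather} has $\e=0$ and $x_n=U_\w(\theta+\theta_n)$ on a finite nonempty set of sites, with all other sites at rest. The set and the phases are arbitrary. Let $\mathcal S$ be the set of all triples $(x,\w,\e)$ such that $x$ is a breather, $\e\ge0$ and $\w^2>1+4\e$. We give it the topology defined by $\|x\|_\infty$ and the two parameters.

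\begin{theorem}\label{global}
Let $V=x^2/2+x^4/4$, and let $\mathcal C$ be a connected component of $\mathcal S$ that contains an anticontinuum multibreather. Then every breather in $\mathcal C$ with $\e>0$ is reversible, has only odd harmonics, and satisfies $\|x\|_\infty^2<\frac32(\w^2-1)$. The same holds for every element of $\mathcal S$ with $\e>0$ and $s(x)\le0.07$.
\end{theorem}

\begin{proof}
By (\ref{kg}), convergence in $\mathcal S$ implies uniform convergence of $x''$, and hence convergence in $\sup_n\|\cdot\|_W$. So $s$ is continuous on $\mathcal S$. By lemma \ref{apriori} the closed set $\{s\le0.07\}$ coincides with the open set $\{s<0.07\}$, and is therefore a union of components. It contains $\mathcal C$, because (\ref{cn}) gives $s\le\nu(1+\nu)/(1-\nu)<0.05$ for an anticontinuum multibreather.

On this set lemma \ref{apriori} allows us to take $m=1$ and $M=1+\frac92D$, where $D=\w^2-1>4\e$. Then
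$$2M+4\e<2+10D<10\w^2,\qquad M-m<8\w^2,\qquad R>4D,\qquad R-\delta>\tfrac74D .$$
Thus (G$_3$) holds, and theorem \ref{main}(a) applies.
\end{proof}

The continuation in theorem \ref{global} may pass through folds and through any secondary bifurcations that preserve the period. It may also reach arbitrarily large $\e$.

\section{Discussion of sharpness and of the linearized problem}\label{discussion}

To show that our hypotheses cannot simply be dropped, we use the following standard persistence principle \cite{AMS,AM}.

\begin{lemma}\label{persist}
Let $\mathcal A$ be a smooth functional on a Hilbert space. Let $Z$ be a finite-dimensional torus of critical points, on which the Hessian is Fredholm with kernel equal to the tangent space of $Z$. Let $\mathcal B$ be a bounded quadratic form such that $\mathcal B|_Z$ has a strict local extremum along a compact set $Z_0$. Then $\mathcal A+\sigma\mathcal B'$ has a critical point in any prescribed neighborhood of $Z_0$, provided that $\sigma\neq0$ is small and the quadratic form $\mathcal B'$ is close to $\mathcal B$ in norm.
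\end{lemma}

\begin{proof}
The implicit function theorem solves the equations normal to $Z$ by $z\mapsto z+O(\sigma)$. The remaining equations say that $z$ is a critical point of the reduced function on $Z$, which equals ${\rm const}+\sigma\mathcal B'(z)+O(\sigma^2)$ uniformly in $z$. This function has a local extremum near $Z_0$.
\end{proof}

For potentials with $V''\le V''(0)=1$, the first inequality of (G$_2$) is $5\w^2>2+4\e$. The next theorem shows that it can be the exact threshold, with no higher-order correction in $\e$. The construction rests on the interaction of breather tails, which was studied for reversible breathers in \cite{PS,PCKA}.

\begin{theorem}\label{sharp}
There are a smooth potential with $0\le V''\le V''(0)=1$ and a neighborhood of $(\w^2,\e)=(2/5,0)$ in which the following holds for $\e>0$. If $5\w^2>2+4\e$ there is no phase-shift breather. If $5\w^2<2+4\e$ there are infinitely many that differ by more than a symmetry.
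\end{theorem}

\begin{proof}
For $m=0$ and $M=1$, the last two inequalities of (G$_2$) hold near $(2/5,0)$. The first assertion therefore follows from theorem \ref{main}.

\emph{The potential.} Let $\w_*^2=2/5$ and $f(x)=x-V'(x)$. Start with $V'=\min(x,1)$. An orbit $U$ with maximum $\alpha=1+t_0^2/2$ has period $2\pi+2(t_0-\arctan t_0)$. Over one period centered at the maximum, $f(U)=\frac12(t_0^2-t^2)_+$. For the orbit of frequency $\w_*$ we get $\alpha>2$ and $\zeta:=2\w_*t_0<\pi(2-\w_*)<4.3$. The second harmonic of $f(U)$ is a positive multiple of $\sin\zeta-\zeta\cos\zeta$, which is positive for $0<\zeta<4.4$. Hence $U$ has a nonzero second harmonic.

Now convolve $V'$ with a narrow even mollifier. Then $V'$ is smooth and concave, $f(x)=0$ for $x\le1/2$, and $V'=1$ for $x\ge3/2$. By continuity there is still an orbit $U$ of frequency $\w_*$, with $\alpha>2$ and a nonzero second harmonic. Put $G=2V-xV'$. The derivative of the period with respect to $\alpha$ is
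$$\frac1{\sqrt2}\int_0^1\frac{G(\alpha)-G(\alpha s)}{(V(\alpha)-V(\alpha s))^{3/2}}\,\ud s .$$
It is positive, since $G'=V'-xV''\ge0$ on $[0,\infty)$ and $G'=1$ beyond $3/2$. Thus the periodic solutions of the equation linearized at $U$ are the multiples of $U'$.

\emph{Reduction to two sites.} Define $\mu_k$ by (\ref{mu}) for all $k\in\Z$, and put $\gamma_k=1+2\e-k^2\w^2-2\e\mu_k$. Let $F'=f$, and let hats denote exponential Fourier coefficients. On pairs of periodic $H^1$ functions consider
$$\mathcal A_N(u,v)=\sum_{k\in\Z}\frac{\gamma_k\big(|\hat u_k|^2+|\hat v_k|^2-2\mu_k^N\re(\hat u_k\overline{\hat v_k})\big)}{2(1-\mu_k^{2N})}-\la F(u)+F(v)\ra .$$
Given a critical point, define $x$ by
$$\hat x_{n,k}=\gamma_k^{-1}\big(\mu_k^{|n|}\widehat{f(u)}_k+\mu_k^{|n-N|}\widehat{f(v)}_k\big).$$
The critical point equations say that $x_0=u$ and $x_N=v$. Moreover $\w^2x_n''+x_n-\e\Delta x_n$ equals $f(x_n)$ for $n=0,N$, and vanishes for all other $n$. If $(u,v)$ stays in a bounded set, then $x_n=O(\e)$ at these other sites, uniformly in $N$. So $f(x_n)=0$ there for small $\e$, and $x$ is a breather.

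\emph{The critical points.} As $N\to\infty$, $\mathcal A_N$ tends to a sum $\mathcal A_\infty$ of two copies of a one-site functional. At $\e=0$ the latter is minus the action of the uncoupled oscillator. The implicit function theorem in the space of even functions continues $U$ to a critical point $\tilde U$ for parameters near $(2/5,0)$. The kernel of the Hessian is still spanned by $\tilde U'$, and the first two harmonics of $\tilde U$ are nonzero. Let $Z$ be the torus of pairs $(\tilde U(\cdot+\theta_1),\tilde U(\cdot+\theta_2))$.

If $5\w^2<2+4\e$, then (\ref{mu}) gives $|\mu_2|>\sup_{k\ne\pm2}|\mu_k|$. Therefore $\mathcal A_N=\mathcal A_\infty+\mu_2^N\mathcal B_N$, where $\mathcal B_N$ converges in norm to $\mathcal B=-2\gamma_2\re(\hat u_2\overline{\hat v_2})$. On $Z$, $\mathcal B$ is a nonzero multiple of $\cos2(\theta_2-\theta_1)$, with a strict extremum at $\theta_2-\theta_1=\pi/2$. For every large $N$, lemma \ref{persist} gives a breather whose first harmonics at the sites $0$ and $N$ have a phase difference close to $\pi/2$.
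\end{proof}

The restriction in theorem \ref{global} to particular components is also necessary, even for adjacent excited sites. The following example is a direct application of the theory of rationally related frequencies in \cite{AMS}.

\begin{proposition}
For $V=x^2/2+x^4/4$, every $\w>1$ and all small $\e>0$, there is a phase-shift breather with three adjacent excited sites.
\end{proposition}

\begin{proof}
On $\ell^2(\Z;H^1)$ take
$$\mathcal A=\sum_n\big\la\tfrac12\w^2x_n'^2-V(x_n)\big\ra,\qquad\mathcal B=-\tfrac12\sum_n\la(x_{n+1}-x_n)^2\ra,\qquad\sigma=\e .$$
Let $W(\theta)=U_{3\w}(3\theta)$. Let $Z$ consist of the states $x_0=U_\w(\cdot+\theta_0)$, $x_1=W(\cdot+\theta_1)$, $x_2=U_\w(\cdot+\theta_2)$, with the other sites at rest. This torus satisfies the hypotheses of lemma \ref{persist}, because $\w>1$ and the frequency of the oscillator has a positive derivative with respect to the amplitude.

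On $Z$ we have $\mathcal B={\rm const}+\Phi(\theta_0-\theta_1)+\Phi(\theta_2-\theta_1)$, where $\Phi(\phi)=\la U_\w(\theta+\phi)W(\theta)\ra$. By (\ref{cn}), $\Phi$ is a series in $\cos3(2i+1)\phi$ with positive coefficients. Hence the circle $\theta_0=\theta_1$, $\theta_2=\theta_1+2\pi/3$ is a strict local maximum. In the resulting breather, the first harmonics of the outer sites have a phase difference close to $2\pi/3$.
\end{proof}

Finally, the gap condition restricts the Floquet multiplier $+1$, whose eigenfunctions are the periodic solutions of the linearized equation.

\begin{proposition}\label{floquet}
Let $x$ be a nonconstant solution as in theorem \ref{main}(a), shifted in time so that it is even. Every bounded solution of $\w^2\xi_n''+V''(x_n)\xi_n=\e\Delta\xi_n$ with $\xi_n\in X$ is a multiple of $x'$.
\end{proposition}

\begin{proof}
Apply lemma \ref{lem2} to $y^\tau=x'\cos\tau+\xi\sin\tau$. It gives a $\tau$ with $y^\tau=0$, and $\sin\tau\ne0$ because $x'\neq0$.
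\end{proof}

Under (G$_2$), the space $X$ contains all odd periodic functions. The phase mode $x'$ is then the only odd eigenfunction at $+1$, so no instability can set in through a further one. Proposition \ref{floquet} says nothing about even eigenfunctions or about the other multipliers.

\section{Conclusions}

Under the gap condition, all breathers of a nearest-neighbor KG chain with frequency outside the phonon band have standard phases, and neither the coupling nor the amplitude has to be small. In that regime, working with even functions of time loses no breathers. For the hard quartic chain the conclusion holds on the whole of each connected component that issues from an anticontinuum multibreather, throughout the region $\w^2>1+4\e$.

The gap condition fails at low frequencies and for sufficiently steep potentials. There the result of \cite{K} remains the relevant one for adjacent, weakly coupled sites. Theorem \ref{sharp} shows that at low frequencies it cannot in general be extended to all configurations. We do not know whether the second and third inequalities of (G$_K$) are optimal. It would also be of interest to decide whether, under the gap condition, every bounded periodic solution with zero energy flux is reversible.

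\end{document}
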